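\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theo}{Theorem}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\bs}{BS}
\DeclareMathOperator{\diag}{diag}

\title{\vspace{-1cm}A short proof of the sharp Baer--Suzuki theorem
for the $\pi$-radical: linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\centerline{\bf Abstract}
\medskip

Let $L$ be a finite simple linear or unitary group, $x$ an automorphism of $L$
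of prime order, and $r$ an odd prime. Put $m=3$ for $r=3$ and $m=r-1$ otherwise.
Yang, Wu, Revin and Vdovin proved that some $m$ conjugates of $x$ generate a
subgroup of order divisible by $s$, where $s=r$ if $r$ divides $|L|$, and $s$ is
any prescribed prime divisor of $|L|$ greater than $r$ if it does not. We give a
short proof based on the commutators of $x$ with transvections. It uses no
induction, no bounds for generation by conjugates, no computer calculations, and
is independent of the classification of finite simple groups.

\medskip
\noindent{\bf Key words:} linear group, unitary group, transvection,
$\pi$-radical, Baer--Suzuki theorem.

\medskip
\noindent{\bf MSC2020:} 20D20, 20D06, 20G40
}

\section*{Introduction}

All groups below are finite, and $\pi$ is a set of primes other than the set of
all primes. We write $\Oo_\pi(G)$ for the {\it $\pi$-radical} of a group $G$,
the product of its normal $\pi$-subgroups. For a single prime, membership in the
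radical can be tested on pairs of conjugates \cite{Baer,Suz}.

\medskip\noindent
{\bf Baer--Suzuki theorem.} {\it Let $p$ be a prime. If every two elements of a
conjugacy class of a group $G$ generate a $p$-group, then the class lies in
$\Oo_p(G)$.}
\medskip

For the solvable radical there is a similar test with four conjugates
\cite{FGG,GGKP}. N.\,Yang, D.\,O.\,Revin and E.\,P.\,Vdovin \cite{YRV} showed
that for the $\pi$-radical a number of conjugates depending only on $\pi$ is
enough. The least such number is denoted by $\bs(\pi)$. If $r$ is the least
prime outside $\pi$, then the transpositions of $S_r$ show that
$\bs(\pi)\geq r-1$. Put
$$m(2)=2,\qquad m(3)=3,\qquad m(r)=r-1\ \text{ for primes } r\geq5.$$

\noindent
{\bf Conjecture} \cite{YRV}. If $r$ is the least prime outside $\pi$, then
$\bs(\pi)\leq m(r)$.
\medskip

The case $r=2$ is due to V.\,N.\,Tyutyanov, see \cite[Theorem~1]{Revin}. For odd
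$r$ the conjecture comes down to estimating the following invariant from
\cite{YRV}. Given a nonabelian simple group $L$, a prime divisor $s$ of $|L|$
and $1\ne x\in\Aut(L)$, let $\beta_s(x,L)$ be the least $j$ such that $s$
divides $|\la x^{g_1},\dots,x^{g_j}\ra|$ for some $g_1,\dots,g_j\in L$. The
required estimates are known for alternating groups \cite{YRV}, sporadic groups
\cite{YWR}, several families of exceptional groups \cite{WGR,RZ} and unipotent
elements of groups of Lie type \cite{LWR}. For linear and unitary groups they
were obtained by N.\,Yang, Zh.\,Wu, D.\,O.\,Revin and E.\,P.\,Vdovin. The purpose
of this paper is to give a simpler proof of their result.

\begin{Theo}[\cite{YWRV}]\label{main}
Let $x$ be an automorphism of prime order of a simple group $L=L_n(q)$ or
$L=U_n(q)$, and let $r$ be an odd prime. If $r$ divides $|L|$, put $s=r$;
otherwise let $s$ be any prime divisor of $|L|$ greater than $r$. Then
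$$\beta_s(x,L)\leq m(r).$$
\end{Theo}

It has the following consequence for the conjecture.

\begin{Theo}[\cite{YWRV}]\label{Cor}
Let $r$ be the least prime outside $\pi$, and let $G$ be a group all of whose
nonabelian composition factors are alternating, linear or unitary. Then an
element of $G$ lies in $\Oo_\pi(G)$ if and only if every $m(r)$ of its
conjugates generate a $\pi$-group.
\end{Theo}

The proof of Theorem~\ref{main} in \cite{YWRV}, the only one we know of, is an
induction on $|L|$ which runs through the classes of unipotent, semisimple,
field, graph-field and graph automorphisms. Among its ingredients are the bounds
of R.\,Guralnick and J.\,Saxl for generation by conjugates \cite{GS}, a theorem
of S.\,Guest \cite{Gu}, W.\,Kantor's classification of groups generated by long
root elements \cite{Kantor}, and computer calculations with characters.

We do not look for $x$-invariant subgroups at all. Every automorphism takes
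transvections to transvections. Hence, for a transvection $t$, the group
$\la x,x^t\ra$ contains the product of two transvections $[x,t]=(t^x)^{-1}t$.
For a suitable $t$, a power $y$ of this element has one of three Jordan forms.
In odd characteristic $y$ is a reflection or a transvection of a subgroup
$\GL_k(q^2)$, and in characteristic $2$ it is a $3$-cycle or a double
transposition of a subgroup $A_{2k+1}$. If $r=2k+1$, then $k$ conjugates of $y$,
and so $r-1$ conjugates of $x$, produce an element of order $r$. This is the
critical case. Primes that divide $|\SL_2(q)|$ are handled directly. For all
other primes two conjugates of $x$ are left over, and a theorem of R.\,Gow
finishes the proof. Beyond standard facts about classical groups, we use only
the theorems of Dickson, Zsigmondy and Gow stated in
Lemmas~\ref{Dickson}--\ref{Gow}.

Commutation with a transvection is an old device, familiar from proofs of the
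simplicity of classical groups and from work on their covering numbers, for
example \cite{LS}. The closest precedent is in \cite{YWRV} itself: for certain
unipotent elements of $U_r(q)$, the authors pass from $x$ to an involution of
$\la x,x^g\ra$ acting on a section $L_{(r-1)/2}(q^2)$. Here a step of this kind
is made for every $x$.

\section{Preliminary results}

\subsection{General lemmas}

Throughout, $q$ is a power of a prime $p$. Maps act on the right,
$[x,g]=x^{-1}x^g$, and eigenvalues are taken in an algebraic closure. A {\it
point} is a subspace of dimension $1$. The sign $\eps=+$ refers to linear groups
and $\eps=-$ to unitary groups. For a prime $s\ne p$, let $d(s)$ be the
multiplicative order of $\eps q$ modulo $s$.

\begin{Lemma}[Dickson, see {\cite[II.8.27]{Hup}}]\label{Dickson}
Let $q$ be odd, and suppose that $H\leq\SL_2(q)$ stabilizes no point and no pair
of points of $\overline{\F}_q^{\,2}$. Then the image of $H$ in $\PSL_2(q)$ is
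isomorphic to $A_4$, $S_4$, $A_5$, $\PSL_2(q_0)$ or $\PGL_2(q_0)$, with $q_0$ a
power of $p$. In particular, $3$ divides $|H|$.
\end{Lemma}

\begin{Lemma}[Zsigmondy \cite{Zs}]\label{Zsig}
If $q$ is odd and $j\geq3$, then $q$ has order $j$ modulo some prime. In
particular, for each $k\geq2$ there is a prime $s$ with $d(s)=2k$.
\end{Lemma}

For the second assertion take $j=k$ if $\eps=-$ and $k$ is odd, and $j=2k$
otherwise.

\begin{Lemma}[Gow {\cite[Theorem~2]{Gow}}]\label{Gow}
Let $C_1$ and $C_2$ be conjugacy classes of a simple group of Lie type in
characteristic $p$. Suppose that their elements are regular semisimple, that is,
have centralizers of order prime to $p$. Then $C_1C_2$ contains every
nonidentity semisimple element of the group.
\end{Lemma}

An element of $\SL^\eps_\ell(q)$ with $\ell$ distinct eigenvalues commutes with
no element of order $p$. Since the centre is a $p'$-group, its image in
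$\PSL_\ell^\eps(q)$ is regular semisimple.

The next two lemmas are variants of known facts; compare \cite{Mac} for the
first and \cite{Dieu,Sour} for the second.

\begin{Lemma}\label{SL2}
Let $F$ be a finite field, $y\in\SL_2(F)$ a nonscalar matrix of trace
$\tau\ne0$, and $s$ an odd prime divisor of $|\SL_2(F)|$. Then $s$ divides
$|\la y,y'\ra|$ for some $\SL_2(F)$-conjugate $y'$ of $y$.
\end{Lemma}

\begin{proof}
If $s\ne\operatorname{char}F$, put $\theta=\xi+\xi^{-1}\in F^*$, where $\xi$ is
a primitive $s$th root of unity. If $s=\operatorname{char}F$, put $\theta=-2$.

Suppose that $\tau=\pm2$. Then $|F|$ is odd. Replacing $y$ by $y^2$ and changing
the basis, we may assume that
$y=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. If
$s=\operatorname{char}F$, we are done. Otherwise take the conjugate
$y'=\left(\begin{smallmatrix}1&0\\-\theta^2&1\end{smallmatrix}\right)$. The trace
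of $yy'$ is $2-\theta^2=-\xi^2-\xi^{-2}$, so $s$ divides $|yy'|$.

Suppose that $\tau\ne\pm2$. Then the matrices of trace $\tau$ form a single
class of $\SL_2(F)$. Take
$$y=\begin{pmatrix}0&1\\-1&\tau\end{pmatrix},\qquad
y'=\begin{pmatrix}\tau-a&b\\ \theta+b-\tau a&a\end{pmatrix},$$
so that $yy'$ has trace $\theta$. The condition $\det y'=1$ reads
$$a^2-\tau ab+b^2-\tau a+\theta b+1=0.$$
The quadratic part is nondegenerate, so a translation removes the linear terms.
A nondegenerate binary quadratic form over $F$ takes every value, and hence a
solution $(a,b)$ exists. Finally, $yy'\ne-1$ when $|F|$ is odd, because
$\tau\ne-\tau$. Thus $s$ divides $|yy'|$.
\end{proof}

\begin{Lemma}\label{factor}
Let $F$ be a field of odd order, $k\geq2$ and $\mu=\pm1$. An irreducible element
$h\in\GL_k(F)$ of determinant $\mu^k$ is a product of $k$ reflections if
$\mu=-1$, and of at most $k$ transvections if $\mu=1$.
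\end{Lemma}

\begin{proof}
As $h$ is irreducible, there is a basis $e_1,\dots,e_k$ with
$e_{i+1}=e_i(h-\mu)$ for $i<k$. For $i<k$, let $z_i$ send $e_i$ to
$\mu e_i+e_{i+1}$ and fix the other basis vectors. Then $b=z_{k-1}\cdots z_1$
agrees with $h$ on $e_1,\dots,e_{k-1}$. Therefore each of the $k$ factors in
$h=(hb^{-1})z_{k-1}\cdots z_1$ fixes a hyperplane pointwise and has determinant
$\mu$.
\end{proof}

\subsection{Notation and background on linear and unitary groups}\label{notation}

Until the end of Section~\ref{proof}, the group $L=L_n^\eps(q)$ is simple,
$G=\SL_n^\eps(q)$, and $V$ is the natural module of $G$. If $\eps=-$, we assume
that $n\geq3$, as $U_2(q)\cong L_2(q)$, and we scale the form on $V$ to be
skew-Hermitian. For the facts below see \cite{Taylor} and \cite[Ch.~2]{KL}.

\smallskip
{\it Automorphisms.} We identify $\Aut(L)$ with $\Aut(G)$. An automorphism is
either induced by a semilinear map of $V$, preserving orthogonality if $\eps=-$,
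or is the product of such an automorphism and the inverse-transpose map. A
nonidentity automorphism of the first kind moves some point, and some isotropic
point if $\eps=-$. The second kind is needed only for $\eps=+$ and $n\geq3$. An
automorphism of the second kind of prime order is a {\it polarity}: it acts on
subspaces as $U\mapsto U^\perp$ for a nondegenerate symmetric, alternating or
Hermitian form. Such a form has an orthogonal basis unless it is alternating.

\smallskip
{\it Standard subgroups.} For $2\leq\ell\leq n$, fix a decomposition
$V=W\oplus C$ with $\dim W=\ell$, orthogonal if $\eps=-$. Let
$G_\ell=\SL^\eps(W)$, acting trivially on $C$. All such subgroups are conjugate
in $G$. A conjugate of $G_2\cong\SL_2(q)$ is called a {\it fundamental
subgroup}, with {\it plane} $W$ and {\it fixed space} $C$. Two fundamental
subgroups are {\it orthogonal} if the plane of each lies in the fixed space of
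the other. In that case they commute and lie in a common conjugate of $G_4$.

\smallskip
{\it Root subgroups.} A {\it root subgroup} $T$ consists of the maps
$$t(a):w\mapsto w+af(w)v,\qquad a\in\F_q,$$
where $v\ne0$ is a vector and $f\ne0$ is a linear functional with $f(v)=0$; if
$\eps=-$, then $f(w)=(w,v)$. We call $\la v\ra$ the {\it centre} and $\ker f$
the {\it axis} of $T$. Automorphisms permute the root subgroups. A polarity
replaces centre $\la v\ra$ and axis $w^\perp$ by centre $\la w\ra$ and axis
$v^\perp$. Two root subgroups are {\it opposite} if neither centre lies in the
other axis. Opposite root subgroups generate a fundamental subgroup, and
nonopposite ones generate a $p$-group.

\smallskip
{\it Eigenvalues and primes.} Elements of $\GL_n^\eps(q)$ with the same Jordan
form are conjugate in $\GL^\eps_n(q)$; see \cite{Wall} for $\eps=-$. The
eigenvalues of any element are permuted by $\xi\mapsto\xi^{\eps q}$. Every odd
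prime divisor of $|\SL_2(q)|$, in particular $3$, divides $|L|$. For any other
odd prime $s$, the order formula gives
\begin{equation}\label{primes}
d(s)\geq3,\qquad s\nmid|\Z(G)|,\qquad
s\text{ divides }|L|\iff d(s)\leq n.
\end{equation}

\section{Proof of the main theorem}\label{proof}

\subsection{General remarks}

Fix $x\in\Aut(L)$ of prime order. Let $R_j$ be the set of those elements of $G$
that lie in a subgroup of $G\rtimes\la x\ra$ generated by $j$ conjugates of $x$
under $G$. The following properties are immediate and are used without further
mention.
\begin{itemize}
\item $R_j$ is closed under $G$-conjugation and under taking powers. If
$g_i\in R_{j_i}$ for $i=1,\dots,k$, then
$\la g_1,\dots,g_k\ra\subseteq R_{j_1+\dots+j_k}$.
\item For $g,h\in G$ we have $[x,g]=(g^x)^{-1}g\in R_2$ and
$\la[x,g],[x,h]\ra\subseteq R_3$. If $z\in R_2$, then $zz^x\in R_3$.
\item If $R_j$ contains a nonscalar element of prime order $s$, then
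$\beta_s(x,L)\leq j$.
\end{itemize}

\subsection{Commutators with transvections}

\begin{Lemma}\label{dichotomy}
At least one of the following holds:
\begin{itemize}
\item[{\rm(A)}] some root subgroup $T$ is opposite to $T^x$;
\item[{\rm(B)}] some fundamental subgroup $K$ is orthogonal to $K^x$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\eps=+$ and let $x$ be semilinear. Choose $v$ with $vx\notin\la v\ra$.
Among the functionals vanishing at $v$, those vanishing at $vx$ and those
vanishing at $vx^{-1}$ form two proper subspaces. Any $f$ outside their union
gives~(A).

Let $x$ be a polarity. If the form has an orthogonal basis $e_1,e_2,\dots$, then
the root subgroup with centre $\la e_1\ra$ and axis $e_2^\perp$ gives (A).
Otherwise the form is alternating and $n\geq4$. Take a symplectic basis
$e_1,e_1',e_2,e_2',\dots$, and put $W=\la e_1,e_2\ra$, $W'=\la e_1',e_2'\ra$. If
$K$ has plane $W$ and fixed space $(W')^\perp$, then $K^x$ has plane $W'$ and
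fixed space $W^\perp$. This gives (B).

Let $\eps=-$ and suppose that (A) fails. Then $(w,wx)=0$ for every isotropic
$w$. Choose an isotropic $u$ with $ux\notin\la u\ra$, and then $v$ with
$(u,v)=1$ and $(ux,v)=0$. Adding a multiple of $u$ to $v$ preserves both
conditions, so we may take $v$ isotropic. Then $u+v$ is isotropic too, and
$$0=(u+v,\,ux+vx)=(u,vx).$$
Thus the nondegenerate plane $\la u,v\ra$ is orthogonal to its image under $x$,
and (B) holds.
\end{proof}

In case (A) we put $K=\la T,T^x\ra$ and identify $K$ with $\SL_2(q)$ by a basis
of its plane taken from the two centres. Let $\sigma$ be the restriction to
$\F_q$ of the field automorphism associated with $x$. For a suitable such basis
and some $c\in\F_q^*$,
\begin{equation}\label{ya}
y_a:=[x,t(a)]=\begin{pmatrix}1&0\\ca^\sigma&1\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}
=\begin{pmatrix}1&a\\ca^\sigma&1+caa^\sigma\end{pmatrix},\qquad a\in\F_q^*.
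\end{equation}
These are nonscalar elements of $K\cap R_2$. Their traces and eigenvalues refer
to the matrices (\ref{ya}) unless stated otherwise.

\begin{Lemma}\label{traces}
In case {\rm(A)} the following statements hold.
\begin{itemize}
\item[$(1)$] If $p=2$, then some $y_a$ has order $3$.
\item[$(2)$] If $p$ is odd, then either some $y_a$ has even order and distinct
eigenvalues, or $q=3$ and some $y_a$ has order $6$. In particular, the central
involution of $K$ lies in $R_2$.
\item[$(3)$] If $q\ne3$, then some $y_a$ has nonzero trace.
\end{itemize}
\end{Lemma}

\begin{proof}
The traces of the $y_a$ are the elements $2+\gamma$ with
$\gamma\in\Gamma=\{caa^\sigma\mid a\in\F_q^*\}$. The order of $\sigma$ divides
the prime $|x|$. If it is odd, then $aa^\sigma=1$ implies $a^{\sigma^2}=a$, hence
$a^\sigma=a$ and $a=\pm1$. In this case $\Gamma$ is a coset of the group of
squares in $\F_q^*$. If $|\sigma|=2$, then $q=q_0^2$ and $x$ is an involution
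inverting $y_1$. On $V$, both $y_1$ and $y_1^{-1}$ have trace $n+c$, so $y_1^x$
has trace $n+c^\sigma$. Hence $c^\sigma=c$ and $\Gamma=\F_{q_0}^*$.

If $p=2$, then $1\in\Gamma$ in both cases, which proves (1) and (3). If $q>3$ is
odd, then $|\Gamma|\geq2$, and (3) follows again.

It remains to prove (2). If $\Gamma=\F_{q_0}^*$, then $\gamma=-2$ gives an
element of order $4$. Suppose that $\Gamma$ is a coset of the squares. For
$\delta=\pm1$ take $\nu\in\overline{\F}_q^{\,*}$ of order $2(q-\delta)$, and put
$\rho=\nu-\nu^{-1}\ne0$. From $\nu^q=-\nu^\delta$ we get $\rho^q=-\delta\rho$.
So $\rho^2$ lies in $\F_q^*$, and it is a square there exactly when $\delta=-1$.
For one of the two signs, therefore, some $y_a$ has trace
$2+\rho^2=\nu^2+\nu^{-2}$. Its eigenvalues $\nu^{\pm2}$ have even order
$q-\delta$. They are distinct unless $q=3$ and $\delta=1$, and then $|y_a|=6$.
\end{proof}

\subsection{Primes dividing $|\SL_2(q)|$}

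\begin{Lemma}\label{small}
Let $s$ be an odd prime divisor of $|\SL_2(q)|$. Then $\beta_s(x,L)\leq4$, and
$\beta_s(x,L)\leq3$ if $s=3$.
\end{Lemma}

\begin{proof}
In case (B) take $g\in K$ of order $s$. Then $(g^x)^{-1}g\in R_2$ is nonscalar
of order $s$. So assume (A). If $s\geq5$, then $q\ne3$, and we apply
Lemma~\ref{SL2} to the element given by Lemma~\ref{traces}(3). Let $s=3$. By
Lemma~\ref{traces}(1) we may assume that $q$ is odd.

\smallskip
{\it Let $q>3$.} Choose $a$ such that the common trace of $y_a$ and $y_{-a}$ is
nonzero. By (\ref{ya}), the matrix $y_a+y_{-a}$ is diagonal and nonscalar, while
$y_a-y_{-a}$ interchanges the coordinate axes. Hence $y_a$ and $y_{-a}$ have no
common eigenvector. Neither of them interchanges two points, since their trace
is nonzero. By Lemma~\ref{Dickson}, the group $\la y_a,y_{-a}\ra\subseteq R_3$
contains an element of order $3$.

\smallskip
{\it Let $q=3$ and $\eps=+$.} Then $n\geq3$. If $x$ is linear, take $v$ with
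$vx\notin\la v\ra$ and a root subgroup with centre $\la v\ra$ whose axis
contains $vx$. If $x$ is a polarity, take an isotropic $v\ne0$, a vector
$w\in v^\perp\setminus\la v\ra$, and the root subgroup with centre $\la v\ra$
and axis $w^\perp$. In both cases the root subgroup $\la t\ra$ obtained is
neither equal nor opposite to its image. So $[x,t]\in R_2$ is a nonidentity
$3$-element.

\smallskip
{\it Let $q=3$ and $\eps=-$.} We may assume that $|x|\ne3$. It is enough to find
a nondegenerate plane $W\ne Wx$ such that $W\cap Wx$ contains an isotropic
vector $u\ne0$. Indeed, the involution $z$ acting as $-1$ on $W$ and as $1$ on
$W^\perp$ lies in $R_2$ by Lemma~\ref{traces}(2). Both $z$ and $z^x\ne z$ act as
$-1,1,-1$ on the factors of the chain $0<\la u\ra<u^\perp<V$. Hence
$zz^x\in R_3$ is a nonidentity $3$-element.

If $|x|\geq5$, take $W=\la v,vx\ra$, where $\la v\ra$ is the centre of $T$. This
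plane has only four isotropic points, so $Wx\ne W$, and $u=vx$ will do.

If $|x|=2$, the square of the corresponding semilinear isometry is a scalar.
This scalar is a square in $\F_9$, and it lies in $\F_3$ if the map is not
linear. So we may rescale the map to have $x^2=1$. Over $\F_3$, the space $V$ is
the sum of the eigenspaces $V_+$ and $V_-$ of $x$. Replacing $x$ by $-x$ if
necessary, we have $\dim_{\F_3}V_+\geq3$. Up to a constant factor,
$w\mapsto(w,w)$ is a quadratic form over $\F_3$, so $V_+$ contains an isotropic
vector $u\ne0$. If $x$ were scalar on $V/\la u\ra$, the scalar would be $1$,
because $V_+\not\subseteq\la u\ra$. Then $x$ would be linear and
$V_-\subseteq\la u\ra\subseteq V_+$, which contradicts $x\ne1$. So $x$ moves a
point of $V/\la u\ra$. A collineation fixing all points outside a hyperplane is
trivial, and hence $x$ moves a point $W/\la u\ra$ outside $u^\perp/\la u\ra$.
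This plane $W$ is as required.
\end{proof}

\subsection{Primes not dividing $|\SL_2(q)|$}

\begin{Lemma}\label{key}
Let $2\leq k\leq n/2$.
\begin{itemize}
\item[$(1)$] If $p=2$, then $R_{2k}\cap G_{2k}$ contains an element of order
$2k+1$ that has every nontrivial $(2k+1)$th root of unity as an eigenvalue.
\item[$(2)$] If $p$ is odd and $s$ is a prime with $d(s)=2k$, then
$R_{2k}\cap G_{2k}$ contains an element of order $s$.
\end{itemize}
In particular, for every $p$, some element of $R_{2k}\cap G_{2k}$ has $2k$
distinct eigenvalues other than $1$.
\end{Lemma}

\begin{proof}
The set $R_2$ contains an element $y$ with one of the Jordan forms
\begin{equation}\label{forms}
\diag(\omega,\omega^{-1},1,\dots,1),\quad \diag(-1,-1,1,\dots,1),\quad
\diag(J,J,1,\dots,1),
\end{equation}
where $|\omega|=3$ and $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
In case (A), Lemma~\ref{traces} gives the first form for $p=2$ and the second for
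odd $p$. In case (B), the commutator of $x$ with a transvection of $K$ has the
third form.

We shall exhibit a subgroup $M\leq\GL_{2k}^\eps(q)\leq\GL_n^\eps(q)$ containing
an element with the same Jordan form as $y$. After conjugating $M$ and $G_{2k}$
in $\GL_n^\eps(q)$, which does not change the $G$-class of $G_{2k}$, we may
assume that $y\in M$. Since $M'\leq G_{2k}$, it then suffices to find the
required element of $M'$ in a subgroup generated by $k$ conjugates of $y$ under
$M'$.

(1) Let $M=M'=A_{2k+1}$. Its permutation module over the field of $V$, with the
standard Hermitian form if $\eps=-$, is the direct sum of a trivial module and
the module of vectors with coordinate sum $0$; the sum is orthogonal if
$\eps=-$. The second summand embeds $M$ in $\GL^\eps_{2k}(q)$. The $3$-cycles
have the first form in (\ref{forms}) and the double transpositions have the
third. Each of these two sets is a single class of $M$. Both products
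$$\prod_{i=1}^k(2i-1,\,2i,\,2i+1)\qquad\text{and}\qquad
\prod_{i=1}^k(i,\,i+1)(k+i,\,k+i+1)$$
are $(2k+1)$-cycles, since each is a product of all $2k$ transpositions
$(j,j+1)$ in some order. Such a cycle has the required eigenvalues.

(2) Let $M=\GL_k(q^2)$. Embed it in $\GL_{2k}^\eps(q)$ by restriction of scalars
if $\eps=+$, and as the stabilizer of two complementary totally isotropic
subspaces if $\eps=-$. The reflections of $M$ have the second form in
(\ref{forms}) and its transvections have the third. So we may take $y$ to be a
reflection or a transvection of $M$; put $\mu=-1$ or $\mu=1$ accordingly.

If $k=2$ and $\mu=1$, apply Lemma~\ref{SL2} with $F=\F_{q^2}$. In all other
cases, all reflections, respectively all transvections, of $M$ are conjugate to
$y$ under $M'=\SL_k(q^2)$. As $q^2$ has order $k\geq2$ modulo $s$, the group $M$
contains an element $h$ of order $s$, and $h$ is irreducible of determinant $1$.
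By Lemma~\ref{factor}, the element $\mu h$ is a product of at most $k$
conjugates of $y$. Its square has order $s$.

For odd $p$ the last assertion follows from (2) and Lemma~\ref{Zsig}, since the
orbit of a primitive $s$th root of unity under $\xi\mapsto\xi^{\eps q}$ has
length $d(s)$.
\end{proof}

\begin{Lemma}\label{large}
Let $s$ be a prime dividing $|L|$ but not $|\SL_2(q)|$, and put
$\ell=\min\{n,\max\{d(s),4\}\}$. Then
$\beta_s(x,L)\leq2\lfloor\ell/2\rfloor+2$.
\end{Lemma}

\begin{proof}
By (\ref{primes}) we have $3\leq d(s)\leq\ell\leq d(s)+1$. The group
$G_\ell/\Z(G_\ell)$ is simple, because $\ell=3$ only if $n=3$. Take $h\in G_\ell$
of order $s$. As an element of $\SL_\ell^\eps(q)$ it has distinct eigenvalues,
namely $d(s)$ primitive $s$th roots of unity and possibly $1$.

The set $R_2\cap G_\ell$ contains a semisimple element $w\notin\Z(G_\ell)$. In
case (A), take an element with the first or second form in (\ref{forms}). In
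case (B) we have $\ell\geq4$; take a conjugate of $[x,b]$, where $b\in K$ has
order $q+1$.

Put $k=\lfloor\ell/2\rfloor$, and suppose that some $g\in R_{2k}\cap G_\ell$ has
distinct eigenvalues as an element of $\SL_\ell^\eps(q)$. By Lemma~\ref{Gow},
there are $G_\ell$-conjugates $g'$ of $g$ and $h'$ of $h$ with
$w\equiv(g')^{-1}h'$ modulo $\Z(G_\ell)$. Then $g'w\in R_{2k+2}$ has order
divisible by $s$, as required.

If $\ell\geq4$, such a $g$ exists by Lemma~\ref{key}. If $\ell=n=3$, then (A)
holds, and Lemma~\ref{traces} provides $g$ unless $q=3$ and some $y=y_a$ has
order $6$.

Consider this last case. Here $s=13$ if $\eps=+$, and $s=7$ if $\eps=-$. The
eigenspaces of $z=y^3$ are the plane $W$ and the fixed space $C$ of $K$. The
element $y^2$ is a transvection, with centre $P$ and axis $\Pi$, say. Choose a
fundamental subgroup $K_0$ containing $y^2$, with plane $W_0\ne W$ and fixed
space $C_0\ne C$. It is generated by $y^2$ and one conjugate of $y^2$, so
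$H=\la K_0,y\ra\subseteq R_4$. Both planes meet $\Pi$ in $P$, whereas $C$ and
$C_0$ are points of $\Pi$ other than $P$. Hence $C\not\subseteq W_0$ and
$C_0\not\subseteq W$, and so $z$ stabilizes neither $W_0$ nor $C_0$.

If $\eps=-$, then $K_0$ has two orbits on the $28$ isotropic points: the $4$
points of $W_0$ and the other $24$. If $\eps=+$, then $K_0$ has three orbits on
the $13$ points: $\{C_0\}$, the $4$ points of $W_0$, and the other $8$. In the
latter case $H$ has no orbit of length $5$, as $5\nmid|G|$. Thus $H$ is
transitive in both cases, and $s$ divides $|H|$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

If $r=3$, then $s=3$ and Lemma~\ref{small} applies. Let $r\geq5$. If $s$ divides
$|\SL_2(q)|$, the same lemma gives $\beta_s(x,L)\leq4\leq r-1$. So assume that
it does not.

If $s=r$ and $d(r)=r-1$, then $r-1\leq n$ by (\ref{primes}). Lemma~\ref{key}
with $k=(r-1)/2$ gives a nonscalar element of order $r$ in $R_{r-1}$.

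In the remaining cases the number $\ell$ of Lemma~\ref{large} is at most $r-2$.
Indeed, if $s=r$, then $d(r)$ is a proper divisor of $r-1$ and $d(r)\geq3$, so
$r\geq7$ and $\ell\leq\max\{(r-1)/2,\,4\}\leq r-2$. If $s>r$, then $r$ does not
divide $|L|$, and $\ell\leq n<d(r)\leq r-1$ by (\ref{primes}). Since $r-2$ is
odd, Lemma~\ref{large} gives
$$\beta_s(x,L)\leq(r-3)+2=r-1.$$
This proves the theorem.\hfill$\Box$

\section{Proof of Theorem~\ref{Cor}}

As in \cite{YWRV}, we combine Theorem~\ref{main} with two earlier results. If
$r=2$, the assertion of Theorem~\ref{Cor} holds for every group
\cite[Theorem~1]{Revin}. If $n\geq5$, $r\leq n$ is an odd prime and
$x\in\Aut(A_n)$ has prime order, then $\beta_r(x,A_n)\leq m(r)$
\cite[Proposition~2]{YRV}. What follows is a form of the reduction to simple
groups in \cite{Revin}.

Let $r\geq3$, and suppose that every $m(r)$ conjugates of $x\in G$ generate a
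$\pi$-group. Factoring out $\Oo_\pi(G)$, we may assume that $\Oo_\pi(G)=1$, and
we must show that $x=1$. The element $x$ and all commutators $[x,g]$ are
$\pi$-elements. No prime in $\pi$ divides the order of the Fitting subgroup
$\mathrm F(G)$, so $x$ centralizes $\mathrm F(G)$.

Let $Q$ be a component of $G$ and put $L=Q/\Z(Q)$. The subnormal subgroup $Q$ is
not a $\pi$-group, and $|Q|$ and $|L|$ have the same prime divisors. Let $s$ be
the least prime divisor of $|L|$ outside $\pi$. Then $s=r$ if $r$ divides $|L|$,
which is always so for alternating $L$, and $s>r$ otherwise. If $Q^x\ne Q$ and
the image of $g\in Q$ in $L$ has order $s$, then $s$ divides the order of
$[x,g]=(g^x)^{-1}g$, which is impossible. Hence $x$ normalizes $Q$. If $x$ acted
nontrivially on $L$, some power of $x$ would induce an automorphism of prime
order. By Theorem~\ref{main} or the result on alternating groups, some $m(r)$
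conjugates of $x$ would then generate a group of order divisible by $s$. So $x$
centralizes $L$, and therefore $Q$.

Thus $x$ centralizes the generalized Fitting subgroup $\mathrm F^*(G)$. Since
$C_G(\mathrm F^*(G))\leq\mathrm F(G)$ and $x$ is a $\pi$-element, $x=1$. The
converse implication is obvious.\hfill$\Box$

\end{document}
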